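# Sharp local smoothing for the quantum Liouville equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents, including the endpoints, for which the local smoothing estimate for the free quantum Liouville equation holds with Schatten class data. This improves a theorem of Pinaud and answers his question about its optimality. We also find the optimal local Sobolev exponent of the density, and we extend the endpoint bilinear restriction theorem for the paraboloid to Schatten classes. The last two results rest on a new Hilbert–Schmidt inequality.

## 1. Introduction

Let $U(t)=e^{it\Delta}$ on $L^2(\mathbb R^d)$, $D=-i\nabla$ and $\Lambda=(1-\Delta)^{1/2}$. For operators, $\|\cdot\|_p$ is the Schatten norm and $\|\cdot\|_\infty$ is the operator norm. The solution of the free quantum Liouville equation with datum $\gamma=\sum_j|f_j\rangle\langle g_j|$ is $U(t)\gamma U(-t)$. Its density is
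$$\rho[\gamma](t,x)=\sum_j U(t)f_j(x)\,\overline{U(t)g_j(x)} .$$
We state estimates for finite sums with Schwartz $f_j,g_j$; they extend by density. Fix a nonzero $\chi\in C_c^\infty(\mathbb R^{1+d})$. We study the inequalities
$$\big\|\chi\,\rho[\Lambda^\beta\gamma\Lambda^\beta]\big\|_{L^q_tL^r_x}\le C\|\gamma\|_p, \tag{A}$$
$$\big\||D|^s(\chi\,\rho[\gamma])\big\|_{L^q_tL^r_x}\le C\|\gamma\|_p. \tag{B}$$

### Known results

For $p=q=r=1$ and $\beta=\frac12$, (A) is the local smoothing estimate of Constantin–Saut, Sjölin and Vega [CS, Sj, V]. Pinaud [P] proved (A) for $q=r=R/2$, $R\ge2$, and
$$0<\beta<\frac{d+1}{R}-\frac d2-\frac d{p'}. \tag{1}$$
He left its optimality as an open question. He deduced (B) for $q=1$, $r=d/(d-s)$ and $s<\frac12-\frac d{p'}$, with $s=\frac12$ allowed when $p=1$. Both results require $p<2d/(2d-1)$. To my knowledge, they are the best estimates of this kind for $p>1$ in the literature.

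The following related results are known.

* Strichartz estimates for orthonormal systems, which gain no derivatives, were proved in [FLLS, FS1, FS2, BHLNS]. Their classification was completed in [HT, GHT].
* The orthonormal smoothing estimates of [FMSW] gain a power of the Hessian determinant of the symbol, so they gain nothing for the Laplacian.
* Chen, Hong and Pavlović [CHP] estimate derivatives of the density in $L^2_{t,x}$ for Hilbert–Schmidt data with Sobolev regularity.
* For rank one data, the sharp bilinear restriction theorem is due to Tao [T]. Its endpoint and mixed-norm endline versions are due to J. Lee [L] and Yang [Y].

### New results

Throughout the paper,
$$\tau=\frac1{q'},\qquad u=\frac1{r'},\qquad v=\frac1{p'},\qquad m=\max\Big\{\frac u2,v\Big\},$$
$$\sigma=1-\max\{\tau,v\}-dm,\qquad \kappa=\sigma+m .$$

**Theorem 1.** *Let $d\ge1$, $1\le p,q\le\infty$, $1\le r<\infty$ and $\beta>0$. Then* (A) *holds if and only if one of the following is true:*

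1. *$2\beta<\sigma$;*
2. *$2\beta=\sigma$, and either $p=1$ or $p<\max\{q,\frac{2r}{r+1}\}$.*

In Pinaud's setting $q=r=R/2$, the exact range of positive $\beta$ is therefore:

| Schatten exponent | (A) holds if and only if |
|---|---|
| $p\le \frac{2R}{R+2}$ | $\beta\le\frac{d+2}{2R}-\frac d4$ |
| $\frac{2R}{R+2}<p<\frac R2$ | $\beta\le \frac1R-\frac d{2p'}$ |
| $p\ge \frac R2$ and $p>1$ | $\beta<\frac12-\frac{d+1}{2p'}$ |

This threshold exceeds (1) by at least $\frac d2(\frac12-\frac1R)+\frac{d-1}{2p'}$. Hence (1) is optimal only when $R=2$ and either $d=1$ or $p=1$. Some smoothing occurs exactly when $p<(d+1)/d$.

The other assertions of Pinaud's theorem follow in the new range. Minkowski's inequality gives the estimate for the Duhamel term $\int_0^tU(t-t')\varrho(t')U(t'-t)\,dt'$, with right side $C\int\|\varrho(t')\|_p\,dt'$. The trace norm estimates are the case $q=r=1$, applied to the positive and negative parts of the data.

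**Theorem 2.** *Let $d\ge1$, $1\le p,q\le\infty$, $1\le r\le2$ and $0<s<1$. Put*
$$s_*=\min\{\tfrac12,\ \kappa,\ 2\kappa-u\}.$$
*Then* (B) *holds if $\sigma>0$ and $s<s_*$. It fails if $\sigma<0$ or $s>s_*$.*

In Pinaud's norm, $q=1$ and $r=d/(d-s)$, this gives (B) for
$$p<\frac{d+1}d,\qquad s<\min\Big\{\frac12,\ 1-\frac d{p'}\Big\},$$
and neither threshold can be raised. So the density gains every order below $\frac12$ throughout Pinaud's range of $p$, at whose upper end his gain tends to zero.

**Theorem 3.** *Let $d\ge2$, $1\le r\le 2$ and $\frac2q+\frac{d+1}r=d+1$. Suppose $1\le p\le\frac{2r}{r+1}$ and $p<q$. Then for every $\varphi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $K>0$,*
$$\|\varphi(D/K)\rho[\gamma]\|_{L^q_tL^r_x(\mathbb R^{1+d})}\le C_\varphi K^{-1/r'}\|\gamma\|_p. \tag{C}$$
*The estimate fails if $p>\min\{q,\frac{2r}{r+1}\}$.*

For example, $q=r=\frac{d+3}{d+1}$ is allowed, and the optimal Schatten exponent there is $p=\frac{d+3}{d+2}$. The case $p=1$ of (C) is the bilinear restriction theorem of [T, L, Y]. Our proof does not use that theorem, nor a wave packet decomposition.

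Theorem 1 is a complete classification. We do not decide the borderline cases $s=s_*$ and $\sigma=0$ in Theorem 2, or $p=q\le\frac{2r}{r+1}$ in Theorem 3.

## 2. Preliminaries

We use two known estimates. The first is local smoothing [CS, Sj, V]: for $\omega\in\mathcal S(\mathbb R^d)$ and a bounded interval $I$,
$$\|\omega\Lambda^{1/2}U(t)f\|_{L^2(I\times\mathbb R^d)}\lesssim\|f\|_{L^2}. \tag{2}$$

The second is the non-endpoint orthonormal Strichartz estimate [FLLS, FS1, FS2]; see also [FMSW, Section 1.1]. If $\frac2{q_0}+\frac d{r_0}=d$, $1\le r_0<\infty$, $1\le p\le\frac{2r_0}{r_0+1}$ and $p<q_0$, then
$$\|\rho[\gamma]\|_{L^{q_0}_tL^{r_0}_x}\lesssim\|\gamma\|_p. \tag{3}$$
If $\sigma>0$ and $r<\infty$, then $v<\frac1{d+1}$, and (3) applies with
$$1/q_0=dm,\qquad 1/r_0=1-2m.$$
These exponents satisfy $q_0>q$ and $r_0\ge r$. We always use (3) with this choice.

For $\gamma\ge0$, a bounded operator $E$ and $1\le p<\infty$,
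$$\|E\gamma E^*\|_p^p\le\|E\|_\infty^{2p-2}\operatorname{Tr}(E^*E\gamma^p). \tag{4}$$
To see this, normalize $\|E\|_\infty=1$ and sum Jensen's inequality $\langle E^*e,\gamma E^*e\rangle^p\le\langle E^*e,\gamma^pE^*e\rangle$ over an eigenbasis of $E\gamma E^*$.

For a function $V(t,x)$, put
$$A_V=\int U(-t)V(t)U(t)\,dt,\qquad \|V\|_{(\tau,u)}=\|V\|_{L^{1/\tau}_tL^{1/u}_x}.$$
Since $\iint V\rho[\gamma]=\operatorname{Tr}(\gamma A_V)$, estimates for densities are dual to Schatten bounds for $A_V$. In particular, (3) gives
$$\|A_V\|_{p'}\lesssim\|V\|_{(1-dm,\,2m)}. \tag{5}$$

## 3. Theorem 1: sufficiency

By linearity we may assume $\gamma\ge0$. Below, $N\ge1$ is dyadic.

### One frequency

Let $Q$ be the Fourier projection onto $\{N/2\le|\xi|\le2N\}$, or onto $\{|\xi|\le2\}$ if $N=1$. We claim that if $\sigma>0$ and $\gamma=Q\gamma Q$, then
$$\|\chi\rho[\gamma]\|_{L^qL^r}\lesssim N^{-\sigma}\|\gamma\|_p. \tag{6}$$
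The proof is an operator version of the time localization of Staffilani and Tataru [ST].

Choose $\zeta\in C_c^\infty(\mathbb R^d)$ equal to $1$ on the spatial support of $\chi$. Cover the time support of $\chi$ by $O(N)$ consecutive intervals $I$ of length $1/N$. Choose smooth $\psi_I$, supported in $2I$ and equal to $1$ on $I$, with $|\psi_I|\le 1$ and $|\psi_I'|\lesssim N$. Put
$$E_I(t)=N^{-1}\big(\psi_I'(t)\zeta-i\psi_I(t)[\Delta,\zeta]\big)U(t)Q .$$
Then $\|E_I(t)\|_\infty\lesssim1$, and (2) gives
$$\sum_IN\int_{2I}\|E_I(t)f\|_{L^2}^2\,dt\lesssim\|f\|_{L^2}^2 .$$
Define
$$\gamma_{I,t'}=U(-t')E_I(t')\gamma E_I(t')^*U(t'),\qquad a_I^p=N\int_{2I}\|\gamma_{I,t'}\|_p^p\,dt'.$$
By (4), $\sum_Ia_I^p\lesssim\|\gamma\|_p^p$.

For $t\in I$, Duhamel's formula reads $\zeta U(t)Q=N\int_{-\infty}^tU(t-t')E_I(t')\,dt'$. Applying Cauchy–Schwarz to each eigenfunction of $\gamma$ gives
$$|\zeta|^2\rho[\gamma]\le2N\int_{2I}\rho[\gamma_{I,t'}]\,dt'\qquad\text{on }I\times\mathbb R^d .$$
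By (3) and Hölder's inequality,
$$\|\chi\rho[\gamma]\|_{L^q(I;L^r)}\lesssim N^{-(1-\tau-dm)}a_I .$$
There are $O(N)$ intervals, so $\|a\|_{\ell^q}\lesssim N^{(v-\tau)_+}\|a\|_{\ell^p}$. This proves (6).

### Summation

Let $\sum_NP_N=1$ be an inhomogeneous Littlewood–Paley decomposition, and put
$$\gamma_N=N^{-2\beta}P_N\Lambda^\beta\gamma\Lambda^\beta P_N,\qquad F_N=N^\beta|\chi\rho[\gamma_N]|^{1/2}.$$
The triangle inequality in $\ell^2$ gives $|\chi\rho[\Lambda^\beta\gamma\Lambda^\beta]|^{1/2}\le\sum_NF_N$. By (4) and (6),
$$\sum_N\|\gamma_N\|_p^p\lesssim\|\gamma\|_p^p,\qquad \|F_N\|_{L^{2q}L^{2r}}\lesssim N^{\beta-\sigma/2}\|\gamma_N\|_p^{1/2}. \tag{7}$$
This proves (A) when $2\beta<\sigma$.

Now let $2\beta=\sigma$. Suppose $1<b<\infty$, $1/b_\pm=1/b\pm\delta$ with $\delta>0$ small, and $\varepsilon>0$. The discrete $J$-method for $(L^{b_+},L^{b_-})_{1/2,b}=L^b$ [BL, Chapters 3 and 5] gives
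$$\Big\|\sum_Ng_N\Big\|_{L^b}\lesssim\Big(\sum_N\max_\pm\big(N^{\pm\varepsilon}\|g_N\|_{L^{b_\pm}}\big)^b\Big)^{1/b}. \tag{8}$$

*Case $p<q$.* Here $q<\infty$, and the formula $\sigma=1/q-dm$ remains valid when $q$ is perturbed. Let $b=2q$ and $g_N(t)=\|F_N(t)\|_{L^{2r}}$. By (7) at the perturbed exponents,
$$N^{\pm\delta}\|g_N\|_{L^{b_\pm}}\lesssim\|\gamma_N\|_p^{1/2}.$$
Then (8) and $\ell^p\subset\ell^q$ prove (A).

*Case $q\le p<\frac{2r}{r+1}$.* We may raise $q$ to $p$ without changing $\sigma$. The formula $\sigma=\frac1p-\frac d2+\frac d{2r}$ remains valid when $r$ is perturbed. For each $t$, apply (8) in $x$ with $b=2r$ and $\varepsilon=d\delta/2$. Since $p\le r$, integration in $t$ and (7) give
$$\Big\|\sum_NF_N\Big\|_{L^{2p}L^{2r}}^{2p}\lesssim\sum_{N,\pm}\big(N^{\pm d\delta/2}\|F_N\|_{L^{2p}L^{b_\pm}}\big)^{2p}\lesssim\|\gamma\|_p^p .$$

The only remaining case is $p=q=r=1$, which follows from (2). ∎

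## 4. Two operator lemmas

For operators $A,B$ and $2\le a\le\infty$, write
$$\mathcal C_a(A,B)=\|AB^*\|_{a/2}+\|A^*B\|_{a/2}.$$
This quantity is symmetric, subadditive in each argument, and at most $2\|A\|_a\|B\|_a$. The first lemma is a variant of the Cotlar–Stein lemma.

**Lemma 4.** *For a finite family of operators and $2\le a\le\infty$,*
$$\Big\|\sum_jA_j\Big\|_a^2\le\Big(\sum_j\|A_j\|_a^a\Big)^{2/a}+\sum_{j\ne k}\mathcal C_a(A_j,A_k).$$

*Proof.* The left side equals $\|\sum_{j,k}A_jA_k^*\|_{a/2}$. Remove the terms $j\neq k$ by the triangle inequality. What remains is $\|SS^*\|_{a/2}=\|S^*S\|_{a/2}$, where $S$ is the row operator $(A_1,A_2,\dots)$. Now split the block matrix $S^*S=(A_j^*A_k)$ into its diagonal and its individual off-diagonal entries. ∎

The next lemma is the main new estimate.

**Lemma 5.** *Let $V,W\in L^2(\mathbb R^{1+d})$ have time supports in bounded intervals $I,J$ at positive distance. Suppose their spatial Fourier transforms are supported in a ball $\Omega$ such that $k\cdot k'\gtrsim K^2$ for all $k,k'\in\Omega$. Then*
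$$\|A_VA_W^*\|_2+\|A_V^*A_W\|_2\lesssim K^{-1}\operatorname{dist}(I,J)^{-\frac{d-1}2}\|V\|_{L^2}\|W\|_{L^2}.$$

*Proof.* Since $A_V^*=A_{\overline V}$, it suffices to treat $A_VA_W^*$. Write $V=\int F(t,k)e^{ik\cdot x}dk$ and $W=\int G(t,k)e^{ik\cdot x}dk$. By density we may assume $F,G\in C_c^\infty$. We prove
$$\|A_VA_W^*\|_2^2\le C_d\int\frac{|F(t,k)|^2\,|G(t',k')|^2}{|t-t'|^{d-1}\,|k\cdot k'|}\,dt\,dk\,dt'\,dk'. \tag{9}$$

*Step 1: expansion.* The Weyl operators $\mathcal W(k,y)=e^{i(k\cdot x+2y\cdot D)}$ satisfy
$$U(-t)e^{ik\cdot x}U(t)=\mathcal W(k,tk),$$
$$\mathcal W(k,tk)\,\mathcal W(k',t'k')^*=e^{i(t'-t)k\cdot k'}\,\mathcal W(k-k',\,tk-t'k').$$
They also satisfy Plancherel's identity $\|\int h\,\mathcal W\,dk\,dy\|_2^2=c_d\|h\|_{L^2}^2$. Write $F_j=F(t_j,k_j)$ and $G_j=G(t_j,k_j)$. Then
$$\|A_VA_W^*\|_2^2=c_d\int F_1\overline{G_2}\,G_3\overline{F_4}\;e^{i\Psi}\,\delta(k_1+k_3-k_2-k_4)\,\delta(t_1k_1+t_3k_3-t_2k_2-t_4k_4),$$
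where the integral is over all $t_j,k_j$, and
$$\Psi=(t_2-t_1)\,k_1\cdot k_2+(t_4-t_3)\,k_3\cdot k_4 .$$
Here $t_1,t_4\in I$ and $t_2,t_3\in J$. For fixed times, the delta functions therefore impose nondegenerate linear constraints, and the integral converges absolutely.

*Step 2: regrouping.* We pair the index $1$ with $3$, and $4$ with $2$. Given $\xi,y\in\mathbb R^d$ and $t\ne t'$, the equations $k+k'=\xi$ and $tk+t'k'=y$ have the solution
$$k=\frac{y-t'\xi}{t-t'},\qquad k'=\frac{t\xi-y}{t-t'},\qquad\text{with}\quad dk\,dk'=|t-t'|^{-d}\,d\xi\,dy .$$
With these values of $k,k'$, put $\Phi_{\xi,y}(t,t')=|t-t'|^{-d}F(t,k)G(t',k')$. Then
$$\|A_VA_W^*\|_2^2=c_d\iint d\xi\,dy\int\Phi_{\xi,y}(t_1,t_3)\,\overline{\Phi_{\xi,y}(t_4,t_2)}\;e^{i\Psi}\,dt_1\cdots dt_4. \tag{10}$$

*Step 3: the phase.* Fix $\xi\ne0$ and $y$. Replacing every $t_j$ by $t_j-t_0$, and $y$ by $y-t_0\xi$, changes neither the $k_j$ nor $\Psi$. So we may assume $\xi\cdot y=0$. Then
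$$\begin{aligned}(t_1-t_3)(t_4-t_2)\Psi&=(t_1-t_2)(|y|^2+t_3t_4|\xi|^2)+(t_3-t_4)(|y|^2+t_1t_2|\xi|^2)\\&=(t_1+t_3)(|y|^2-t_2t_4|\xi|^2)-(t_2+t_4)(|y|^2-t_1t_3|\xi|^2).\end{aligned}$$
Thus
$$\Psi=X(t_1,t_3)\,Y(t_4,t_2)-Y(t_1,t_3)\,X(t_4,t_2),$$
where
$$X(t,t')=\frac{t+t'}{t-t'},\qquad Y(t,t')=\frac{|y|^2-tt'|\xi|^2}{t-t'}.$$
Differentiation gives the Jacobian
$$\mathcal J=\det\frac{\partial(X,Y)}{\partial(t,t')}=\frac{2(|y|^2+tt'|\xi|^2)}{(t-t')^3}=-\frac{2\,k\cdot k'}{t-t'} .$$
Almost every point $(X,Y)$ has at most two preimages. Indeed, $z=t-t'$ solves the quadratic equation $Yz=|y|^2-\frac14|\xi|^2(X^2-1)z^2$, and $t+t'=Xz$.

*Step 4: Plancherel.* Let $\widetilde\Phi(X,Y)$ be the sum of $\Phi_{\xi,y}/|\mathcal J|$ over the preimages of $(X,Y)$. The inner integral in (10) equals
$$\int\widetilde\Phi(X,Y)\,\overline{\widetilde\Phi(X',Y')}\;e^{i(XY'-YX')}\,dX\,dY\,dX'\,dY'.$$
By Plancherel's theorem in $\mathbb R^2$, its modulus is at most
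$$2\pi\|\widetilde\Phi\|_{L^2}^2\le4\pi\iint\frac{|\Phi_{\xi,y}|^2}{|\mathcal J|}\,dt\,dt'.$$
Integrating in $\xi,y$ and returning to the variables $k,k'$ gives (9). ∎

## 5. Theorem 2: sufficiency

### Reductions

Fix a real $\omega\in\mathcal S(\mathbb R^d)$ that does not vanish on the spatial support of $\chi$, with $\widehat\omega$ supported in the unit ball. We prove
$$\|\omega\rho[\gamma]\|_{L^q([0,1];B^s_{r,1})}\lesssim\|\gamma\|_p\qquad(0<s<s_*). \tag{11}$$
After time translations and multiplication by $\chi/\omega$, this gives (B), also for all smaller values of $q$ and $r$.

Replacing $q$ by $\max\{p,q\}$ and $r$ by $\max\{p,r\}$ changes neither $\sigma$ nor $s_*$. Here we use that $2\kappa-u>\kappa$ whenever $u\le v$. Since $p<2$, we may therefore assume
$$v\le\tau,\qquad \frac u2\le m\le u\le\frac12,\qquad \kappa=1-\tau-(d-1)m .$$

The bounded frequencies of $\omega\rho[\gamma]$ are controlled by (3). For large dyadic $K$, let $\Pi=\varphi(D/K)$, where $\varphi$ is smooth and supported in a ball of radius $1/100$ with centre in $\{\frac12\le|k|\le2\}$. Put
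$$B_V=A_{\omega\Pi V}.$$
Let $M(T)$ be the best constant in
$$\|B_V\|_{p'}\le M(T)\|V\|_{(\tau,u)}$$
for $V$ with time support in a subinterval of $[0,1]$ of length $T$. By duality and a finite partition of unity, (11) follows once we show that $M(1)\lesssim_\varepsilon K^{\varepsilon-s_*}$ for every $\varepsilon>0$. By (5) and Hölder's inequality,
$$M(T)\lesssim T^\sigma. \tag{12}$$

### Separated intervals

Let $T\ge K^{-2/\sigma}$. Let $V,W$ have time supports in two subintervals of $[0,1]$ of length $T$, at distance at least $T$. We claim that
$$\mathcal C_{1/v_i}(B_V,B_W)\lesssim_\varepsilon K^\varepsilon\big(K^{-\lambda_i}T^{-\mu_i}\big)^2\,\|V\|_{(\tau_i,u_i)}\|W\|_{(\tau_i,u_i)}$$
for each row of the following table.

| $i$ | $\tau_i$ | $u_i$ | $v_i$ | $\lambda_i$ | $\mu_i$ |
|---|---|---|---|---|---|
| 1 | $1$ | $0$ | $0$ | $0$ | $0$ |
| 2 | $1/2$ | $0$ | $0$ | $1/2$ | $0$ |
| 3 | $1/2$ | $1/2$ | $1/2$ | $1/2$ | $(d-1)/2$ |
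| 4 | $1/2$ | $1/2$ | $1/4$ | $1/2$ | $(d-1)/4$ |
| 5 | $1$ | $1/2$ | $1/4$ | $0$ | $d/4$ |

The adjoint of $B_V$ has the same form as $B_V$, so it suffices to treat $B_VB_W^*$.

Row 1 follows from unitarity, and row 4 is Lemma 5. Row 5 follows from the identity $\|fU(t)g\|_2=c|t|^{-d/2}\|f\|_{L^2}\|g\|_{L^2}$ for multiplication operators $f,g$.

For rows 2 and 3, take a small $\eta>0$ and put $N=K^\eta/T$. Let $P$ be a real smooth Fourier cutoff at scale $N$, equal to $1$ on $|\xi|\le N$ and supported in $|\xi|\le2N$. For every $L$,
$$\|\omega U(t)(1-P^2)\omega\|_1\lesssim_LK^{-L}\qquad(T\le|t|\le1). \tag{13}$$
To prove this, consider the kernel of the dyadic piece at frequency $N'\gtrsim N$. Use nonstationary phase where $|x-y|\le N'|t|/2$, and the decay of $\omega(x)\omega(y)$ elsewhere. Each Schwartz seminorm of the kernel is then $O(N'^C(N'T)^{-L})$, with $C$ independent of $L$. The same bound follows for the trace norm. The sum over $N'$ is $O(N^CK^{-\eta L})$, and $N\le K^{\eta+2/\sigma}$. This proves (13).

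By (13) and Bernstein's inequality, we may replace $B_VB_W^*$ by $(B_VP)(B_WP)^*$.

*Row 2.* If $N\le K/20$, the range of $B_VP$ has frequencies in $|\xi|\ge K/4$. The dual form of (2) then gives
$$\|B_VP\|_\infty\lesssim K^{-1/2}\|V\|_{L^2L^\infty}.$$
If $N>K/20$, then $T\lesssim K^{\eta-1}$, and we use $\|B_V\|_\infty\lesssim T^{1/2}\|V\|_{L^2L^\infty}$ instead.

*Row 3.* This is a Plancherel computation, as in [CHP]. Let $\widetilde Z$ be the space-time Fourier transform of $\omega\Pi V$. Integrating first in the component of $\xi$ parallel to $k$, we get
$$\|B_VP\|_2^2\lesssim\iint_{|\xi|\le2N}|\widetilde Z(-|k|^2-2k\cdot\xi,\,k)|^2\,d\xi\,dk\lesssim K^{-1}N^{d-1}\|V\|_{L^2}^2 .$$
This completes the proof of the table.

### Interpolation

Apply bilinear complex interpolation to the five rows, with nonnegative weights satisfying
$$\theta_1+\theta_2=1-2u,\qquad\theta_3=4m-2u,\qquad\theta_4+\theta_5=4(u-m).$$
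The averaged parameters are
$$\bar u=u,\quad \bar v=m,\quad \bar\lambda=u+\frac{\theta_2-\theta_5}2,\quad \bar\tau=1-\bar\lambda,\quad \bar\mu=(d-1)m+\frac{\theta_5}4 .$$
We fix the remaining freedom as follows.

* If $\kappa\ge u$, then $s_*=\min\{\frac12,\kappa\}$. Take $\theta_5=0$ and $\theta_2=2(s_*-u)$.
* If $\kappa<u$, then $s_*=2\kappa-u$. Take $\theta_2=0$ and $\theta_5=4(u-\kappa)$, which is allowed because $\kappa>m$.

In both cases $\bar\lambda=s_*$ and $\bar\tau-\tau-\bar\mu=\kappa-s_*-\theta_5/4\ge0$. Hölder's inequality in time and $v\le m$ therefore give
$$\mathcal C_{p'}(B_V,B_W)\lesssim_\varepsilon K^{2\varepsilon-2s_*}\|V\|_{(\tau,u)}\|W\|_{(\tau,u)}. \tag{14}$$

### Induction on scales

Fix a large integer $H$. Split an interval of length $HT\le 1$ into $H$ equal parts. Apply Lemma 4 separately to the even and the odd parts. Since $p'\ge q'$, (14) gives
$$M(HT)\le2M(T)+C_{H,\varepsilon}K^{\varepsilon-s_*}.$$
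Let $n$ be the least integer with $H^{-n}\le K^{-1/\sigma}$. For large $K$ we have $H^{-n}\ge K^{-2/\sigma}$, and (12) gives $M(H^{-n})\lesssim K^{-1}$. Iterating $n$ times, we obtain
$$M(1)\lesssim2^nK^{\varepsilon-s_*},\qquad 2^n\le2K^{\log2/(\sigma\log H)}.$$
Taking $H$ large completes the proof. ∎

## 6. Theorem 3: sufficiency

The case $r=1$ is conservation of mass, so let $r>1$. Then
$$\tau=1-\tfrac{d+1}2u,\qquad v<\tau,\qquad m=\sigma=\tfrac u2 .$$
By scaling we take $K=1$. By a partition of unity we take $\Pi$ as in Section 5. Now put
$$B_V=A_{\Pi V},\qquad a=p',\qquad b=q',\qquad \|V\|=\|V\|_{(\tau,u)}.$$
Note that $a>b$ and $a\ge4$. We must prove $\|B_V\|_a\lesssim\|V\|$.

Interpolate Lemma 5, with weight $2u$, against the trivial $L^1L^\infty$ bound. For time supports in intervals $I,J$, this gives
$$\mathcal C_{2/u}(B_V,B_W)\lesssim\operatorname{dist}(I,J)^{-(d-1)u}\|V\|_{(1-u,u)}\|W\|_{(1-u,u)}.$$
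Put $\delta=1-u-\tau=(d-1)u/2>0$. Since $a\ge2/u$, Hölder's inequality yields
$$\mathcal C_a(B_V,B_W)\lesssim\Big(\frac{|I|\,|J|}{\operatorname{dist}(I,J)^2}\Big)^{\delta}\|V\|\,\|W\|. \tag{15}$$

Let $M$ be the best constant in $\|B_V\|_a\le M\|V\|$ for $V$ supported in a fixed bounded time interval. It is finite by (5). We bound it independently of the interval.

Let $\|V\|=1$. As in Christ–Kiselev [CK], choose $t_0$ so that the restrictions $V^\pm$ of $V$ to $\pm(t-t_0)>0$ both have norm $2^{-1/b}$. Lemma 4 gives
$$\|B_V\|_a^2\le2^{\frac2a-\frac2b}M^2+2\,\mathcal C_a(B_{V^+},B_{V^-}). \tag{16}$$

Let $V_j^\pm$ be the restriction of $V$ to $2^j\le\pm(t-t_0)<2^{j+1}$. By (15),
$$\mathcal C_a(B_{V_i^+},B_{V_j^\pm})\lesssim2^{-\delta|i-j|}\|V_i^+\|\,\|V_j^\pm\|. \tag{17}$$
This holds for all $i,j$ with the minus sign, and for $|i-j|\ge2$ with the plus sign. Summing in $j$, we get
$$\mathcal C_a(B_{V_i^+},B_{V^-})\lesssim1\quad\text{for each }i. \tag{18}$$

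For $n\ge0$ let $E_n=\{i:2^{-n-1}<\|V_i^+\|\le2^{-n}\}$. Then $\#E_n\le2^{(n+1)b}$. Split $E_n$ into residue classes modulo $L_n=2+\lceil(n+1)b/\delta\rceil$. For each class $E$, Lemma 4 and (17) give
$$\Big\|\sum_{i\in E}B_{V_i^+}\Big\|_a^2\lesssim4^{-n}\big(M^2(\#E_n)^{2/a}+\#E_n\,2^{-\delta L_n}\big).$$
Summing over the classes,
$$\Big\|\sum_{i\in E_n}B_{V_i^+}\Big\|_a\lesssim(n+1)\,2^{-n(1-b/a)}(M+1). \tag{19}$$
The right side is summable in $n$, because $a>b$.

Given $\eta>0$, choose $n_0$ large. Use (18) for the $O(2^{n_0b})$ indices in $\bigcup_{n\le n_0}E_n$. For the other indices, use (19) and $\|B_{V^-}\|_a\le M$. This gives
$$\mathcal C_a(B_{V^+},B_{V^-})\le C_\eta+\eta M(M+1).$$
Taking the supremum over $V$ in (16),
$$M^2\le2^{\frac2a-\frac2b}M^2+2\eta M(M+1)+2C_\eta .$$
Since $2^{2/a-2/b}<1$, a small $\eta$ gives $M\lesssim1$, uniformly in the time interval. Duality proves (C). ∎

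## 7. Necessity

By translation we may assume $|\chi|\gtrsim1$ on $[-c_0,c_0]^{1+d}$. Let $c>0$ be sufficiently small, and let $N$ be a large integer.

### Test operators

Choose $\phi\in\mathcal S(\mathbb R)$ with $\|\phi\|_{L^2}=1$, $\phi(0)\ne0$ and $\operatorname{supp}\widehat\phi\subset(-\frac12,\frac12)$. Put $\phi_{\ell,\xi}(x)=\ell^{1/2}e^{i\xi x}\phi(\ell x)$. Then
$$U(t)\phi_{\ell,\xi}(x)=\ell^{1/2}e^{i(\xi x-\xi^2t)}\,(U(\ell^2t)\phi)\big(\ell(x-2t\xi)\big). \tag{20}$$
For $\xi\in\{0,N\}$, define an operator on $L^2(\mathbb R)$ by
$$G_\xi=\begin{cases}|\phi_{\sqrt N,\xi}\rangle\langle\phi_{\sqrt N,\xi}|,&u/2>v,\\[1mm] N^{-1/p}\sum_{k=0}^{N-1}|\phi_{1,\xi+k}\rangle\langle\phi_{1,\xi+k}|,&u/2\le v.\end{cases}$$
In both cases $\|G_\xi\|_p=1$, and (20) gives
$$\|\rho[G_\xi](t)\|_{L^r(-c_0,c_0)}\gtrsim N^m\qquad(|t|\le c/N).$$

We superpose time translates, a device used in [FS2]. Let $n=1$ if $v\le\tau$, and $n=\lfloor cN\rfloor$ otherwise. For an operator $\Theta$ on $L^2(\mathbb R)$ and signs $\epsilon_j$, put
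$$\Gamma=n^{-1/p}\sum_{j=0}^{n-1}\epsilon_j\,U(-j/N)\big(\Theta\otimes G_0^{\otimes(d-1)}\big)U(j/N).$$

We claim that $\|\Gamma\|_p\lesssim1$ if $\Theta=|\phi_{\ell,\xi}\rangle\langle\phi_{\ell,\xi'}|$ with $1\le\ell\le\sqrt N$ and $\xi,\xi'\in[N,2N]$. The substitution $z=k^2/N$ and Parseval's identity show that
$$\Big\|\sum_jc_jU(-j/N)\phi_{\ell,\xi}\Big\|_{L^2}^2\lesssim\frac1\ell\int_{|k-\xi|<\ell}\Big|\sum_jc_je^{ijk^2/N}\Big|^2dk\lesssim\sum_j|c_j|^2 .$$
So $\Gamma$ is a block diagonal operator of Schatten norm $1$, multiplied on each side by a uniformly bounded operator. This proves the claim. It also holds for $\Theta=G_N$, because the summands of $G_N$ have disjoint Fourier supports.

Finally, our choice of $n$ gives
$$n^{-1/p}(n/N)^{1/q}N^{(d-1)m}\approx N^{-\kappa}. \tag{21}$$

### Theorem 1

Take $\Theta=G_N$ and all $\epsilon_j=1$. Positivity and (21) give $\|\chi\rho[\Gamma]\|_{L^qL^r}\gtrsim N^{-\sigma}$. The operator
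$$\gamma^{(N)}=N^{2\beta}\Lambda^{-\beta}\Gamma\Lambda^{-\beta}$$
has $\|\gamma^{(N)}\|_p\lesssim1$. Hence (A) forces $2\beta\le\sigma$.

Now suppose $2\beta=\sigma$, $p>1$ and $p\ge\max\{q,\frac{2r}{r+1}\}$. Then $\sigma=1-(d+1)v$. Lowering $q$ and $r$ to $1$ weakens (A) and does not change $\sigma$, so we may assume $q=r=1$.

Let $\gamma$ be the sum of the $\gamma^{(N)}$ over $J$ distinct large powers of $16$. These operators have disjoint Fourier supports, so $\|\gamma\|_p\lesssim J^{1/p}$. By positivity, the left side of (A) is $\gtrsim J$. Thus (A) fails. ∎

### Theorem 2

This argument works for every $1\le r<\infty$. Write $\delta_hF(x)=F(x+he_1)-F(x)$. For $0<s<1$, the difference $\delta_h|x|^{s-d}$ has $L^1$ norm $O(h^s)$. Therefore
$$\|\delta_hF\|_{L^r}\lesssim h^s\||D|^sF\|_{L^r}.$$

Assume (B). Taking $h$ larger than the diameter of the support of $\chi$ gives $\|\chi\rho[\gamma]\|_{L^qL^r}\lesssim\|\gamma\|_p$. The preceding example then forces $\sigma\ge0$. By translation invariance, the same bound holds on every compact set. Commuting $\delta_h$ with $\chi$, we obtain
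$$\|\chi\,\delta_h\rho[\gamma]\|_{L^qL^r}\lesssim h^s\|\gamma\|_p\qquad(0<h\le1). \tag{22}$$

Suppose that $\|\delta_h\rho[\Theta](t)\|_{L^r(-c_0,c_0)}\gtrsim\alpha$ for $|t|\le c/N$. Then, for some choice of signs,
$$\|\chi\,\delta_h\rho[\Gamma]\|_{L^qL^r}\gtrsim\alpha N^{-\kappa}. \tag{23}$$
To see this, multiply by $\sum_j\epsilon_j\mathbf 1_{\{|t-j/N|\le c/N\}}$ and average over the signs. Only the $j$-th summand survives on the $j$-th interval, so (21) applies.

We now use three examples. In each, the lower bound follows from (20).

1. Take $\Theta=|\phi_{1,2N}\rangle\langle\phi_{1,N}|$ and $h=\pi/N$. Then $\alpha=1$ is allowed, and (22) and (23) give $s\le\kappa$.
2. Take $\Theta=|\phi_{\sqrt N,N}\rangle\langle\phi_{\sqrt N,N}|$ and $h=CN^{-1/2}$ with $C$ large. Then $\alpha=N^{u/2}$ is allowed, which gives $s\le2\kappa-u$.
3. Take $\gamma=|\phi_{1/N,N}\rangle\langle\phi|\otimes(|\phi\rangle\langle\phi|)^{\otimes(d-1)}$ and $h=\pi/N$. Then $|\delta_h\rho[\gamma]|\gtrsim N^{-1/2}$ on a fixed neighbourhood of the origin, and (22) gives $s\le\frac12$.

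Hence $s\le s_*$. ∎

### Theorem 3

In the first example, $\rho[\Gamma]$ has spatial frequencies of size comparable to $N$. Thus (C) and (23) force $u\le\kappa$. On the line $\tau=1-\frac{d+1}2u$,
$$\kappa-u=-(v-\tau)_+-(d-1)\big(v-\tfrac u2\big)_+ .$$
Since $d\ge2$, we get $v\le\min\{\tau,u/2\}$. This is the condition $p\le\min\{q,\frac{2r}{r+1}\}$. ∎
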